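# Edge states in super spin chains: boundary universality, exact exponents and the full spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathfrak{sl}(N+M|N)$ spin chains with $m$ and $n$ extra edge spins regularize the $\mathbb{CP}^{N+M-1|N}$ sigma models with symmetric boundary conditions. Their leading exponents were predicted by Bondesan, Jacobsen and Saleur from a universality hypothesis and a conjectured solution of the two-boundary loop model. For $M=1$, the case of the spin quantum Hall effect, we prove the hypothesis for the isotropic transfer matrix with arbitrary positive boundary couplings. The number of transmitted lines follows an explicit death process, which makes one step for each percolation cluster bridging the strip. Combined with the recent convergence theorem for square-lattice percolation, this proves the predicted exponents. It also expresses the mean conductance through percolation at every aspect ratio, and determines its first subleading exponent when $m,n\ge2$. For all $M\ge0$ we obtain the complete finite-size spectrum of the symmetrized chain, with degeneracies, in terms of standard two-boundary Temperley-Lieb modules. For $M=1$ the whole partition function is shown to be universal.

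## 1 Introduction

Sigma models on superspaces describe the critical points of disordered electrons in two dimensions. The superprojective models at $\theta=\pi$ can be studied through alternating super spin chains [3], and the case $M=1$ is the spin quantum Hall transition [4]. In the presence of a boundary the physics depends on $\theta$ itself, not only on its value modulo $2\pi$. On the lattice this dependence appears as extra spins at the two edges [5].

Bondesan, Jacobsen and Saleur [1] predicted the leading exponent in each sector of these chains. Their argument has two unproved steps. First, the nearest-neighbour permutations of the edge spins are replaced by a full symmetrizer, a universality hypothesis that they tested numerically. Second, the exponents of the resulting two-boundary loop model are taken from the Coulomb gas solution of [6]. They also left the subleading spectrum and the degeneracies open.

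The predictions were later confirmed by simulations of the network model [2]. There the first correction to the mean conductance could be identified only numerically. Among related results, one-boundary super spin chains were decomposed under the blob algebra in [8], and the Bethe equations of the two-boundary Temperley-Lieb Hamiltonian were derived in [9]. Neither work treats the nearest-neighbour edge interaction for general $m,n$.

The purpose of this paper is to remove both unproved steps for $M=1$, and to supply the degeneracies for all $M$. We obtain:

1. For $M=1$, the law of the number of through lines in terms of ordinary percolation, with an error that is a power of the width (Theorem 1).
2. For $M=1$, a proof of the exponents of [1] for the original transfer matrix, a formula for the mean conductance, and the subleading exponent left open in [2] when $m,n\ge2$ (Theorem 2).
3. For all $M\geq 0$, the degeneracies of all levels of the symmetrized chain (Theorem 3). For $M=1$, its partition function agrees with that of the original chain in the scaling limit (Theorem 4).

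Theorem 2 uses the convergence of square-lattice percolation to SLE$_6$, established in the recent preprint [10] (see [11] for an earlier claim). Theorems 1, 3 and 4 do not use it.

Section 2 defines the model, section 3 proves universality, and section 4 derives the exponents. Section 5 returns to the spin chain spectrum, and section 6 concludes. The SLE computation is in the appendix.

### 1.1 Notations

- $V=\mathbb C^{N+M|N}$, with $N\ge1$ and $M\ge0$. Its dimension is $d=2N+M$.
- $2L$ is the number of bulk sites, $t$ the number of time steps, and $\rho=t/L$.
- $m\ge n\ge1$ are the numbers of edge sites, and $\ell=m-n$.
- $c$ and $C$ are positive constants independent of $L$ and $t$.
- The weights called $\beta_{12}^k$ in [1] are written
$$\tau_k=\frac{(n-k+1)(m+M+k)}{(m+1)(n+1)},\qquad 0\le k\le n. \tag{1}$$
- For $0<\tau\le1$ we set
$$h(\tau)=\frac{r^2-1}{24},\qquad r=\frac6\pi\arccos\frac{\sqrt{3\tau}}{2}. \tag{2}$$
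This function decreases from $1/3$ to $0$. For $M=1$, $h_k=h(\tau_k)$ is the exponent $h_{r_{12}^k,r_{12}^k}$ of [1].

## 2 Spin chains and loop models

### 2.1 Transfer matrices

The chain is $V^{\otimes m}\otimes(V\otimes V^\star)^{\otimes L}\otimes(V^\star)^{\otimes n}$. We label its sites $1-m,\dots,2L+n$, so that the bulk is $1,\dots,2L$. Let $E_i$ and $P_i$ be the Temperley-Lieb generator and the graded permutation on sites $i,i+1$. The transfer matrix of [1], normalized, is
$$T=\prod_{i\text{ even}}R_i\prod_{i\text{ odd}}R_i,\qquad
R_i=\begin{cases}\frac12(1+E_i)&1\le i<2L,\\[1mm] \dfrac{1+u_iP_i}{1+u_i}&\text{otherwise.}\end{cases} \tag{3}$$
The couplings $u_i>0$ are arbitrary and do not depend on $L$.

The symmetrized chain is $\widetilde{\mathcal H}=S^mV\otimes(V\otimes V^\star)^{\otimes L}\otimes S^nV^\star$. Its transfer matrix $\widetilde T$ is obtained by replacing the boundary factors in (3) by $b_1b_2$, placed in the even row. Here $b_1$ symmetrizes the first $m+1$ sites and $b_2$ the last $n+1$.

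### 2.2 Geometrical formulation

Take $M=1$ until section 5. Closed lines then have weight one, and $T^t$ is an average over independent choices at the nodes. Each outcome at a boundary node has probability at least some $\varepsilon>0$. Lines point up on $V$ and down on $V^\star$.

Consider $t$ time steps with open ends. Let $K$ be the number of lines going from the top to the bottom. By flux conservation, $K+\ell$ lines go from the bottom to the top.

On reduced states with unlabelled strings, $T$ is block triangular in the number $\ell+2k$ of strings. We keep the states that the algebra generates from the state made of strings only, and call $\Lambda_k$ the largest eigenvalue in sector $k$. The entries of $T$ are nonnegative, so
$$\Lambda_{\ge k}:=\max_{k'\ge k}\Lambda_{k'}=\lim_{t\to\infty}\mathbb P(K\ge k)^{1/t}. \tag{4}$$

If the edge sites are erased, the remaining lines are the hulls of critical bond percolation on $\{1,\dots,L\}\times\{0,\dots,t\}$, with no horizontal bonds in row $0$. We call this the *bulk configuration*.

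At time $s$, the node $i=0$ lies on the hull passing to the left of the vertex $(1,s)$. We call $s$ a *left contact* of the cluster of that vertex, and define right contacts likewise. Outer hulls run clockwise, so they visit left contacts upwards and right contacts downwards. We write $p(\mathcal C)$ and $p'(\mathcal C)$ for the numbers of left and right contacts of a cluster $\mathcal C$.

Two counts will matter:

- $J$ is the number of clusters joining row $0$ to row $t$.
- $B$ is the number of *bridging* clusters, which meet columns $1$ and $L$ but neither row $0$ nor row $t$.

By planarity, $J\ge1$ implies $B=0$.

### 2.3 Results from percolation

Besides the Russo-Seymour-Welsh (RSW) estimates, we use three facts about critical bond percolation on $\mathbb Z^2$.

**(P1)** In a half-plane, two or three arms of alternating type from a boundary point to distance $R$ have probability at most $C/R$ or $C/R^2$ respectively [12].

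**(P2)** In a rectangle of fixed shape, at least $y$ distinct clusters join two given opposite sides with probability at most $Ce^{-cy^2}$, uniformly in the size. This is [13, Theorem 3], whose proof applies to any fixed shape.

**(P3)** In a bounded Jordan domain with two marked points, the Dobrushin interface converges in law to chordal SLE$_6$, uniformly up to reparametrization [10, Theorem 1.1(i), $q=1$].

## 3 Universality

### 3.1 One-boundary case

Group the $m$ nodes with $i\le0$ at time $s$ into a *cell*. The cell applies a random permutation $\xi_s\in\mathfrak S_{m+1}$ to the $m$ edge lines and to the hull passing through contact $s$.

Let $\mathcal C$ be a cluster with left contacts $s_1<\dots<s_p$. Between $s_i$ and $s_{i+1}$, the cluster and the left side enclose a *pocket*. Any cluster with a contact in this interval lies in the pocket, so its hull is closed and has all its contacts there. Following the lines along these hulls, and discarding closed lines, the pocket acts as a permutation $\pi_i\in\mathfrak S_m$ of the edge lines.

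Between its first and last contacts, the hull of $\mathcal C$ and the edge lines therefore undergo the permutation
$$\sigma_{\mathcal C}=\xi_{s_p}\,\pi_{p-1}\,\xi_{s_{p-1}}\cdots\pi_1\,\xi_{s_1}. \tag{5}$$
Given the bulk configuration, the factors are independent, because they involve different cells. We define $\sigma'_{\mathcal C}\in\mathfrak S_{n+1}$ on the right in the same way.

**Lemma 1.** *There are constants $A$ and $\theta<1$ such that, given the bulk configuration, the law of $\sigma_{\mathcal C}$ is within $A\theta^{p(\mathcal C)}$ of the uniform law in total variation.*

*Proof.* The law $\mu$ of a cell gives mass at least $\varepsilon^m$ to the identity and to each adjacent transposition $P_i$. For $f\in\ell^2(\mathfrak S_{m+1})$,
$$\|\mu*f\|^2=\|f\|^2-\tfrac12\sum_{g,g'}\mu(g)\mu(g')\|gf-g'f\|^2\le\|f\|^2-\varepsilon^{2m}\sum_i\|f-P_if\|^2 .$$
The last sum vanishes only on constants. So convolution with $\mu$ has norm at most some $\theta<1$ on functions of mean zero. Convolution with the law of $\pi_i$ has norm at most one, whatever that law is. Applying these bounds to (5) proves the lemma. ∎

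Choose $A$ and $\theta=2^{-a}$, with $0<a<1$, valid for both edges. Put
$$e(\mathcal C)=A\big(\theta^{p(\mathcal C)}+\theta^{p'(\mathcal C)}\big).$$
We now show that large clusters have many contacts.

**Lemma 2.** *Let $\mathcal C_x$ be the cluster of a vertex $x$ in the first column of the infinite strip. For $R\le L/2$,*
$$\mathbb E\big[2^{-p(\mathcal C_x)};\ \mathcal C_x\text{ reaches distance }R\text{ from }x\big]\le C/R^2. \tag{6}$$
*Consequently, summing over bridging clusters,*
$$\mathbb E\sum_{\mathcal C}e(\mathcal C)\le C\rho L^{-a}. \tag{7}$$

*Proof.* Add a column $0$ with independent bonds. Given $\mathcal C_x$, the bonds from its contacts to column $0$ are all closed with probability $2^{-p(\mathcal C_x)}$. On this event the cluster avoids column $0$. Its dual boundary, followed in both directions from the bond to the left of $x$, then gives two dual arms on either side of the open arm. Thus (P1) gives (6).

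Bridging clusters are clusters of the infinite strip, so summing (6) over $x$ gives $\mathbb E\sum2^{-p(\mathcal C)}\le Ct/L^2$. The lowest left contact of a bridging cluster has an open arm and a dual arm, so $\mathbb EB\le Ct/L$ by (P1). Hölder's inequality now gives
$$\mathbb E\sum\theta^{p(\mathcal C)}\le(Ct/L^2)^a(Ct/L)^{1-a}=C\rho L^{-a}.$$
The right contacts are treated identically. ∎

### 3.2 Two-boundary case

Let $\kappa_0=n,\kappa_1,\kappa_2,\dots$ be the Markov chain that moves from $k$ to $k-1$ with probability
$$\frac{k(k+\ell)}{(m+1)(n+1)}=1-\tau_k, \tag{8}$$
and otherwise stays at $k$. It is taken independent of the bulk configuration.

**Theorem 1.** *Given the bulk configuration, the laws of $K$ and of $J+\kappa_B$ differ in total variation by at most $\sum_{\mathcal C}e(\mathcal C)$, summed over bridging clusters. The mean of this error is at most $C\rho L^{-a}$. If $J\ge1$, then $K=n+J$ exactly.*

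The limiting law therefore does not depend on the couplings $u_i$.

*Proof.* Let $s_-$ be the highest row such that $(1,s_-)$ is connected to row $0$. Let $s_+$ be the lowest row such that $(1,s_+)$ is connected to row $t$.

*The case $J\ge1$.* No line crosses an open path, so the two edges do not communicate. There are $2J$ through hulls, of which $J$ point down, and only the outermost two can have contacts.

Cut the left edge just above cell $s_-$. By planarity, hulls with both ends at the bottom have their left contacts below the cut, and hulls with both ends at the top have them above it. A closed hull has them all on one side. The two halves of the left network are thus joined only by the $m$ edge lines and the leftmost through hull, all pointing up.

So $m+1$ lines go through on the left, all upwards. Likewise $n+1$ go through on the right, all downwards. Hence $K=(n+1)+(J-1)$.

*The case $J=0$.* Now $s_-<s_+$. Cut the left edge just above $s_-$ and just below $s_+$, and cut the right edge in the same way. By planarity the network splits into lower, middle and upper parts, joined only by edge lines. The middle part has only closed hulls, and it contains all the bridging clusters.

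In the lower part, a hull with contacts on both sides starts and ends at the bottom, so it visits its left contacts first. No line can therefore pass from the right edge to the left edge. In the upper part, no line can pass from left to right. Hence $K$ is the number of lines crossing the middle part downwards.

The middle part is a ladder. Its rungs are the bridging clusters $\mathcal C_1,\dots,\mathcal C_B$, in increasing order. The upper arc of each rung leads from the left edge to the right edge, and the lower arc leads back. All other clusters either lie in pockets or permute the lines of a single edge between two rungs.

Let $k_i$ be the number of lines crossing the first $i$ rungs downwards, so that $k_0=n$ and $k_B=K$. Condition on everything below the rung $\mathcal C=\mathcal C_{i+1}$, and suppose that $k_i=k$. Of the $m$ lines entering this rung from below on the left, $k+\ell$ come from the bottom of the ladder. Of the $n$ lines leaving it downwards on the right, $k$ reach the bottom, and the others return on the left.

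Each of these $k+\ell$ lines either leaves the rung upwards or takes the upper arc, which only one line can use. The line on the upper arc is lost if it is sent to one of the $k$ exits that reach the bottom. Otherwise it comes back to the left edge, and must then leave upwards.

So $k_{i+1}=k-1$ exactly when $\sigma_{\mathcal C}$ sends one of $k+\ell$ specified inputs to the upper arc, and $\sigma'_{\mathcal C}$ sends that arc to one of $k$ specified outputs. In all other cases $k_{i+1}=k$. For independent uniform permutations this event has probability
$$\frac{k+\ell}{m+1}\cdot\frac{k}{n+1},$$
which is (8). By Lemma 1 the true conditional probability differs from this by at most $e(\mathcal C)$. Coupling the two chains rung by rung and using (7) completes the proof. ∎

The weights $\tau_k$, found algebraically in [1], are thus the eigenvalues of a death process. The rates $k(k+\ell)$ also govern lines of descent in population genetics, where the following formula for the mean is familiar [14]. For $1\le i\le k$ put
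$$\phi_i(k)=(2i+\ell)\,\frac{k!\,(k+\ell)!}{(k-i)!\,(k+\ell+i)!},$$
and let $\phi_i(k)=0$ for $k<i$. For $k\ge i$,
$$\frac{\phi_i(k-1)}{\phi_i(k)}=1-\frac{i(i+\ell)}{k(k+\ell)},$$
so $\phi_i$ is an eigenfunction of the chain with eigenvalue $\tau_i$. Moreover $\phi_i(k)=g_i-g_{i+1}$, with $g_i=k!\,(k+\ell)!/[(k-i)!\,(k+\ell+i-1)!]$ and $g_{k+1}=0$. Hence $\sum_i\phi_i(k)=g_1=k$, and
$$\mathbb E\,\kappa_b=\sum_{i=1}^n a_i\,\tau_i^{\,b},\qquad a_i=(2i+\ell)\,\frac{m!\,n!}{(m+i)!\,(n-i)!}. \tag{9}$$

## 4 Critical exponents

Theorem 1 reduces the problem to the generating function of $B$. The following result is proved in the appendix. The value of its exponent was predicted in [6].

**Proposition.** *For $0<\tau<1$, the limit $G(\tau,\rho)=\lim\mathbb E\,\tau^B$ exists as $L\to\infty$ with $t/L\to\rho$. For every $h'<1/3$, as $\rho\to\infty$,*
$$G(\tau,\rho)=\mathcal A(\tau)\,e^{-\pi h(\tau)\rho}+O(e^{-\pi h'\rho}),\qquad\mathcal A(\tau)>0. \tag{10}$$
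*Moreover $\lim_L\mathbb P(J\ge1)=O(e^{-\pi h'\rho})$.*

Following [2], the mean conductance of the network, with the $\ell$ perfectly transmitted lines left out, is $\bar g^{m,n}=2\,\mathbb EK$. Without edge states it is $\bar g^{0,0}=2\,\mathbb EJ$, whose scaling limit was computed by Cardy [15].

**Theorem 2.** *Let $M=1$, with arbitrary couplings $u_i>0$.*

*(a) For $1\le k\le n$,*
$$\lim_{L\to\infty}\big(-L\log\Lambda_k\big)=\pi h_k .$$

*(b) For every $\rho>0$,*
$$\lim_{L\to\infty}\big(\bar g^{m,n}-\bar g^{0,0}\big)=2\sum_{i=1}^n a_i\,G(\tau_i,\rho). \tag{11}$$
*For every $h'<1/3$, the scaling limit of $\bar g^{m,n}$ is*
$$2\sum_{i=1}^n a_i\,\mathcal A(\tau_i)\,e^{-\pi h_i\rho}+O(e^{-\pi h'\rho}). \tag{12}$$

The remaining sectors need no analysis of the edges. We have $\Lambda_0=1$, and Theorem 1 gives $\mathbb P(K=n+j)=\mathbb P(J=j)$ for $j\ge1$, as in the chain without edge states.

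All amplitudes in (12) are positive. So for $n\ge2$ the subleading exponent $\gamma$ of [2] is exactly $h_2$, as the simulations there suggested. More generally, $h_1,\dots,h_n$ are the only exponents below $1/3$ in the conductance.

### 4.1 The conductance

Since $0\le K-J\le n$, Theorem 1 gives $\mathbb E(K-J)-\mathbb E\kappa_B\to0$. With (9), this proves (11). The van den Berg-Kesten inequality gives $\mathbb P(J\ge j)\le\mathbb P(J\ge1)^j$. So $\bar g^{0,0}=O(e^{-\pi h'\rho})$ in the scaling limit, and (12) follows from (10).

### 4.2 The leading eigenvalues

In part (a) the limit $t\to\infty$ is taken before $L\to\infty$, so a separate argument is needed.

*Upper bound on $\Lambda_{\ge k}$.* A line going down through two stacked rectangles goes down through each of them. So $\mathbb P(K\ge k)$ is submultiplicative in $t$, and (4) gives $\Lambda_{\ge k}^t\le\mathbb P(K\ge k)$ for every $t$.

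The death chain is triangular with distinct eigenvalues $\tau_0>\dots>\tau_n$, so $\mathbb P(\kappa_b\ge k)\le C\tau_k^b$. Since $B=0$ when $J\ge1$, Theorem 1 gives $\limsup_L\mathbb P(K\ge k)\le CG(\tau_k,\rho)$. Letting $\rho\to\infty$, we obtain
$$\liminf_{L\to\infty}\big(-L\log\Lambda_{\ge k}\big)\ge\pi h_k . \tag{13}$$
For $k=n+1$, the same argument applied to $\mathbb P(J\ge1)$ gives the bound $\pi/3$.

*Lower bound on $\Lambda_{\ge k}$.* In the ladder, if $k_i\ge k$ then $k_{i+1}\ge k$ with conditional probability at least $\tau_k-e(\mathcal C)$.

This probability is also bounded below by a constant $\delta\in(0,\tau_k]$. Indeed, no line is lost if $\sigma_{\mathcal C}$ maps the hull line to itself. That has probability at least $\varepsilon^{p}$, by forbidding crossings at the $p$ contacts. By Lemma 1 it also has probability at least $\frac1{m+1}-A\theta^p$. The larger of these two bounds is bounded below uniformly in $p$.

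Put $w(\mathcal C)=\max(\tau_k-e(\mathcal C),\delta)$. Then
$$\mathbb P(K\ge k)\ge\mathbb E\prod_{\mathcal C\text{ bridging}}w(\mathcal C).$$

Fix a large $\rho$ and stack $I$ blocks of height $t_0=\lceil\rho L\rceil$. Let $\Omega_i$ be the product of $w(\mathcal C)$ over the bridging clusters of block $i$. The $\Omega_i$ are independent, identically distributed and at most one. By (7) and (10), for $L$ large,
$$\mathbb E\Omega_1\ge G(\tau_k,\rho)-o(1)\ge ce^{-\pi\rho/3}. \tag{14}$$

Every other bridging cluster meets a row $it_0$ between two blocks. Such a cluster either crosses the band of height $2L$ around that row horizontally, or crosses one of the two adjacent squares vertically. Let $N_i$ be the total number of crossing clusters of these three rectangles. It depends on two blocks only, and (P2) gives $\mathbb P(N_i\ge y)\le Ce^{-cy^2}$.

Let $\mathbb Q$ be the probability measure with density $\prod_i(\Omega_i/\mathbb E\Omega_i)$. By Jensen's inequality,
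$$\mathbb P(K\ge k)\ge\mathbb E\Big[\prod_i\Omega_i\;\delta^{\sum_iN_i}\Big]\ge(\mathbb E\Omega_1)^I\,\delta^{\sum_i\mathbb E_{\mathbb Q}N_i}.$$
By (14), the density of $\mathbb Q$ on two blocks is at most $Ce^{2\pi\rho/3}$. Hence $\mathbb Q(N_i\ge y)\le Ce^{2\pi\rho/3-cy^2}$, and $\mathbb E_{\mathbb Q}N_i\le C\sqrt\rho$.

Letting $I\to\infty$ gives $\Lambda_{\ge k}^{t_0}\ge\delta^{C\sqrt\rho}\,\mathbb E\Omega_1$. By (10) and (14),
$$\limsup_{L\to\infty}\big(-L\log\Lambda_{\ge k}\big)\le\pi h_k+O(\rho^{-1/2}).$$
Now let $\rho\to\infty$ and combine with (13). Since $h_1<\dots<h_n<1/3$, we have $\Lambda_{\ge k}=\Lambda_k$ for large $L$. This proves Theorem 2. ∎

## 5 Back to the spin chain spectrum

### 5.1 Degeneracies

We now allow any $M\ge0$. The operators $E_i,b_1,b_2$ on $\widetilde{\mathcal H}$ satisfy the blob relations with the weights found in [1]:
$$\beta=M,\qquad\beta_1=\frac{m+M}{m+1},\qquad\beta_2=\frac{n+M}{n+1}.$$

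We use the standard modules of the two-boundary Temperley-Lieb algebra [6]. The module $\mathcal V_0(\tau)$ has no strings, has dimension $4^L$, and gives weight $\tau$ to doubly marked loops. The module $\mathcal V_{2j}^{\epsilon\epsilon'}$ has $2j$ strings, the outer two being blobbed ($+$) or unblobbed ($-$).

Put $d_k=\dim S^kV$, with $d_{-1}=0$. Also put $d_k^+=d_{k+1}$ and $d_k^-=d\,d_k-d_{k+1}$. Define
$$\chi_k=d_{\ell+k}\,d_k-d_{\ell+k-1}\,d_{k-1},$$
$$D_0^{\epsilon\epsilon'}=d_md_n-d_m^{-\epsilon}d_n^{-\epsilon'},\qquad
D_1^{\epsilon\epsilon'}=d_m^{\epsilon}d_n^{\epsilon'}-d_md_n,\qquad
D_{j+1}^{\epsilon\epsilon'}=(d^2-2)D_j^{\epsilon\epsilon'}-D_{j-1}^{\epsilon\epsilon'}. \tag{15}$$

**Theorem 3.** *The integers $\chi_k$ and $D_j^{\epsilon\epsilon'}$, $j\ge1$, are nonnegative. For every polynomial $\mathcal O$ in $E_i,b_1,b_2$,*
$$\det\nolimits_{\widetilde{\mathcal H}}(z-\mathcal O)=\prod_{k=0}^n\det\nolimits_{\mathcal V_0(\tau_k)}(z-\mathcal O)^{\chi_k}\ \prod_{j=1}^L\prod_{\epsilon,\epsilon'=\pm}\det\nolimits_{\mathcal V_{2j}^{\epsilon\epsilon'}}(z-\mathcal O)^{D_j^{\epsilon\epsilon'}}. \tag{16}$$

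This applies to $\widetilde T$ and to the Hamiltonian $-ub_1-\sum_iE_i-vb_2$. No semisimplicity is assumed.

*Proof.* We first find the operator produced by a doubly marked loop. For $L=1$, write $E_1b_1b_2E_1=\mathcal T\otimes E_1$, with $\mathcal T$ acting on $S^mV\otimes S^nV^\star$.

On this chain, $(m+1)b_1$ is the identity plus the $m$ transpositions of site $1$ with an edge site, and similarly for $b_2$. Expanding the product as in [1] gives
$$\mathcal T=\frac{M+m+n+Q\Delta}{(m+1)(n+1)}.$$
Here $S^mV\otimes S^nV^\star$ is viewed as the superpolynomials of bidegree $(m,n)$. The operator $Q$ multiplies by the invariant of bidegree $(1,1)$, and $\Delta$ is the corresponding Laplacian.

On bidegree $(m-1,n-1)$ we have $\Delta Q=Q\Delta+m+n-2+M$. The characteristic polynomials of $Q\Delta$ and $\Delta Q$ differ only by a power of the variable. By induction, the eigenvalues of $Q\Delta$ are $i(m+n+M-i-1)$ for $0\le i\le n$, with algebraic multiplicities $\chi_{n-i}$. Setting $i=n-k$, the eigenvalues of $\mathcal T$ are the $\tau_k$, with multiplicities $\chi_k$.

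Next, close a word in the generators into a diagram on the annulus. The ordinary trace is the supertrace with the parity operator inserted along a seam. This seam can be deformed freely, since all generators are even. Removing loops from the innermost outwards, contractible loops that are not doubly marked give $\beta$, $\beta_1$ or $\beta_2$. There are then two cases.

- If there is no non-contractible loop, $b$ doubly marked loops give $\operatorname{tr}\mathcal T^b=\sum_k\chi_k\tau_k^b$.
- Otherwise there are at least two non-contractible loops, and no doubly marked one. The two edges give $d_md_n=\sum_k\chi_k$. Each non-contractible loop gives $d$, or $d_{m+1}/d_m$ if marked on the left, or $d_{n+1}/d_n$ if marked on the right.

Thus $\operatorname{tr}_{\widetilde{\mathcal H}}=\sum_k\chi_k\operatorname{Tr}_{\tau_k}$, where $\operatorname{Tr}_\tau$ is the modified Markov trace with these weights.

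The decomposition of this trace is a known polynomial identity in the weights [6, 7]. Write the three non-contractible weights as $2\cos\alpha$ and $\sin((v_i+1)\alpha)/\sin(v_i\alpha)$, $i=1,2$. Then
$$\operatorname{Tr}_\tau=\operatorname{tr}_{\mathcal V_0(\tau)}+\sum_{j\geq 1,\,\epsilon,\epsilon'}\frac{\sin\big((\epsilon v_1+\epsilon'v_2-1+2j)\alpha\big)\sin\alpha}{\sin(\epsilon v_1\alpha)\,\sin(\epsilon'v_2\alpha)}\operatorname{tr}_{\mathcal V_{2j}^{\epsilon\epsilon'}},$$
and the modules with strings do not depend on $\tau$. Multiplied by $d_md_n$, these coefficients obey the recursion and initial values in (15). Applying the identity to all powers of $\mathcal O$ gives (16).

It remains to check positivity. Multiplication by a bosonic variable gives $d_{k+1}\ge d_k$, so $\chi_k\ge0$. Now order the variables with a fermion first. For $k\ge1$, the last letter of an ordered monomial of degree $k+1$ cannot be this fermion, so $d_{k+1}\le(d-1)d_k$.

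Thus $d_k^\pm\ge d_k$ for $k\geq1$, which gives $D_0\le0\le D_1$. Since $d\ge2$, the recursion makes $D_j$ nondecreasing. ∎

For $\mathfrak{gl}(1|1)$ we have $d_k=2$ for all $k\ge1$. All the $D_j$ then vanish, and so does $\chi_k$ for $k\ge2$. This explains the observation in [1] that this chain sees only the leading exponents of the sectors $k=0,1$.

### 5.2 Universality of the partition function

**Theorem 4.** *For $M=1$, any $N\geq 1$ and any couplings $u_i>0$,*
$$\operatorname{tr}T^t-\operatorname{tr}\widetilde T^{\,t}\longrightarrow0\qquad\text{as }L\to\infty,\ t/L\to\rho\in(0,\infty).$$

*Proof.* Both traces equal $\mathbb E\,d^W$ on the cylinder, where $W$ counts the lines with odd winding number. For $\widetilde T$, every cell is a uniform permutation.

Each line counted by $W$ contains a through line of the cylinder cut open, so $W\le m+n+2J$. By (P2), $d^W$ is uniformly integrable. It is therefore enough to show that, given the bulk configuration, the law of $W$ is asymptotically the same in both models.

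The estimate (6) also holds on the cylinder, for $R<t/2$. Fix $p_0$ and $\eta>0$. With probability tending to one, every cluster of diameter at least $\eta L$ that meets a side has more than $p_0$ contacts on it.

If a contractible cluster meets both sides, the network is a periodic ladder, whose number of rungs is tight. Lemma 1 lets us replace every $\sigma_{\mathcal C}$ and $\sigma'_{\mathcal C}$ by a uniform permutation. These absorb the permutations between rungs.

Otherwise the two edges are independent, and $W$ is determined by the cycles of one permutation on each edge. Consider the left edge. If a wrapping cluster has left contacts, the permutation is a product like (5) in $\mathfrak S_{m+1}$, and is close to uniform.

If not, it is a product in $\mathfrak S_m$ of $r$ independent permutations, one for each cluster with left contacts that lies in no pocket. Each of them contains, as an independent factor, the nodes $i<0$ of its lowest cell. The proof of Lemma 1 then bounds the distance to the uniform law by $C\theta_1^r$, for some $\theta_1<1$.

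This is small unless $r\le p_0$. In that case one of the clusters has diameter at least $t/p_0-1$, and hence more than $p_0$ contacts. Its $\sigma_{\mathcal C}$ is close to uniform, and so is the element of $\mathfrak S_m$ obtained by closing its hull. Letting $p_0\to\infty$ completes the proof. ∎

### 5.3 Continuum limit

Theorem 3 is exact in finite size. To take its continuum limit we insert the characters proposed in [6]. They rest on Coulomb gas arguments and are not proved here, so the next formula has the same status as those characters.

For $M=0,1$, write $M=2\cos\varphi$ with $\varphi=\pi/(\mathsf p+1)$, and
$$h_{r,s}=\frac{((\mathsf p+1)r-\mathsf ps)^2-1}{4\mathsf p(\mathsf p+1)},\qquad c=1-\frac6{\mathsf p(\mathsf p+1)}.$$
Define $r_1,r_2\in(0,\mathsf p+1)$ and $r_{12}^k$ by
$$\beta_i=\frac{\sin((r_i+1)\varphi)}{\sin (r_i\varphi)},\qquad
\tau_k=\frac{\cos (r_{12}^k\varphi)-\cos((r_1+r_2+1)\varphi)}{2\sin (r_1\varphi)\,\sin (r_2\varphi)}.$$
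With $q=e^{-\pi\rho}$, the generating function of all levels is then
$$Z_{m,n}=\frac{q^{-c/24}}{\prod_{i\ge1}(1-q^i)}\Bigg[\sum_{k=0}^n\chi_k\sum_{i\in\mathbb Z}q^{h_{r_{12}^k-2i,\,r_{12}^k}}+\sum_{j\ge1,\,\epsilon,\epsilon'}D_j^{\epsilon\epsilon'}\sum_{i\ge0}q^{h_{\epsilon r_1+\epsilon'r_2-1-2i,\ \epsilon r_1+\epsilon'r_2-1+2j}}\Bigg]. \tag{17}$$

As a check, take $\mathfrak{gl}(1|1)$ with $m>n$. Then $\chi_0=\chi_1=2$ and $r_{12}^1=2-r_{12}^0$. The two remaining sums combine into the free fermion partition function found in the appendix of [1].

## 6 Conclusion

For $M=1$, the effect of edge states has a simple origin. A macroscopic hull touches the boundary many times, and so randomizes the edge lines completely. Each bridging cluster then removes a pair of through lines with probability $1-\tau_k$. This proves the universality hypothesis and the exponents of [1], and gives the conductance formula (11).

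Several questions remain open here. We have treated the isotropic transfer matrix, not its Hamiltonian limit. For $M\ne1$ the boundary nodes change the law of the bulk configuration, so our universality proof does not apply, and Theorem 3 concerns only the symmetrized chain. For $n=1$, equation (12) gives only the bound $\gamma\ge1/3$ on the subleading exponent.

## A Bridging clusters and SLE$_6$

We prove the Proposition. The diffusion in section A.2 was used by Curien [16] to count the bounces of SLE$_6$. The martingale method is similar to the one used for conformal radii in [17]. We use standard properties of SLE from [19].

### A.1 From the lattice to SLE

Let $D$ be the number of dual clusters crossing the rectangle from left to right. Open and dual crossing clusters alternate, so $B=(D-1)_+$, and $D=0$ exactly when $J\ge1$. Two dual crossing clusters are separated by an open crossing, so $D$ is nondecreasing in $t$.

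Wire the bottom and right sides. Explore the interface from the lower left corner, and stop when it reaches the top. It first reaches the right side when it has found the lowest dual crossing. It returns to the left side when it has found the next open crossing, and so on. If it makes $\mathcal N$ such alternating visits, then $D=\lceil\mathcal N/2\rceil$, up to conventions in the boundary layer.

By (P3) the path converges to SLE$_6$. The number of visits converges too, by the standard argument used in [18]. When the lattice path first comes within $\eta L$ of the side it is to visit next, or of the top, RSW estimates in half-annuli force it to touch that side within distance $\sqrt\eta\,L$, with probability tending to one as $\eta\to0$. The limit curve almost surely makes finitely many alternations and avoids the other corners, so this argument applies to each visit in turn. It also shows that the boundary layer conventions do not matter.

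Hence $F(x)=\lim\mathbb E\tau^D$ exists, with $x=\pi\rho$, and is nonincreasing. By conformal invariance and locality of SLE$_6$, it is the same for all conformal rectangles of aspect ratio $\rho$. Finally,
$$G=\tau^{-1}F+(1-\tau^{-1})\lim\mathbb P(D=0). \tag{18}$$

### A.2 One alternation

Run SLE$_6$ from $0$ to $\infty$ in the upper half-plane, with Loewner maps $g_s$, hulls $\mathcal K_s$ and driving function $U_s$. The left side is $(-\infty,0]$, the bottom is $[0,1]$, and the right side is $[1,\infty)$.

Let $[O_s^-,O_s^+]$ be the image under $g_s$ of the outer boundary of $\mathcal K_s\cup[0,1]$. Put
$$\lambda=O^+-O^-,\qquad\vartheta=(U-O^-)/\lambda .$$
The width $\lambda$ increases, and is comparable to the diameter of $\mathcal K_s\cup[0,1]$, with universal constants. The curve visits the right side when $\vartheta=1$ and the left side when $\vartheta=0$. By the Markov property, scaling and reflection, the increments $S_1,S_2,\dots$ of $\log\lambda$ between alternating visits are independent and identically distributed.

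The differences $|O^\pm-U|/\sqrt6$ are Bessel processes of dimension $5/3$, so $dO^\pm=2\,ds/(O^\pm-U)$ holds with no boundary term. With $\mathsf B$ a Brownian motion, this gives
$$d\log\lambda=\frac{2\,ds}{\lambda^2\vartheta(1-\vartheta)},\qquad
d\vartheta=\frac{\sqrt6\,d\mathsf B}{\lambda}+\frac{2(1-2\vartheta)\,ds}{\lambda^2\vartheta(1-\vartheta)} .$$
By Itô's formula, $\lambda^hf(\vartheta)$ is a local martingale until $\vartheta=1$ if $f$ is smooth at $0$ and
$$\vartheta(1-\vartheta)f''+\tfrac23(1-2\vartheta)f'+\tfrac23hf=0 .$$
With $r=\sqrt{1+24h}$, the solution and its value at $1$ are
$$f(\vartheta)={}_2F_1\Big(\frac{1+r}6,\frac{1-r}6;\frac23;\vartheta\Big),\qquad
f(1)=\frac{\Gamma(\frac23)\Gamma(\frac13)}{\Gamma(\frac12-\frac r6)\Gamma(\frac12+\frac r6)}=\frac2{\sqrt3}\cos\frac{\pi r}6 .$$

For $h\le0$ the martingale is bounded, so optional stopping gives $\mathbb Ee^{hS_1}=1/f(1)$. The Laplace transform of a positive measure converges up to its first real singularity. Therefore $S=S_1+S_2$ satisfies
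$$\Phi(h):=\mathbb Ee^{hS}=\frac3{4\cos^2\!\big(\frac\pi6\sqrt{1+24h}\big)},\qquad\operatorname{Re}h<\frac13 .$$

The equation $\tau\Phi(h)=1$ forces $r$ to be real. Its only root with $\operatorname{Re}h<1/3$ is $h(\tau)$ of (2), and this root is simple.

In vertical strips, $\Phi$ decays like $e^{-c\sqrt{|\operatorname{Im}h|}}$. So $S$ has a density $\varrho$ with $\varrho(s)\le Ce^{-h's}$ for every $h'<1/3$. From now on we write $h=h(\tau)$ and take $h<h'<1/3$.

### A.3 The renewal equation

Represent the conformal rectangle as the half-plane with corners $-R,0,1,R$. For corners $z_1<z_2<z_3<z_4$ with small cross-ratio
$$\zeta=\frac{(z_3-z_2)(z_4-z_1)}{(z_3-z_1)(z_4-z_2)},$$
one has $x=\log(16/\zeta)+O(\zeta)$. In particular $R$ is comparable to $e^x$.

Take $C_0$ large. If $S<x-C_0$, the first two visits occur before the curve reaches the top. At the second visit, $O^\pm=O(e^S)$ and $g_s(\pm R)=\pm R+O(e^{2S}/R)$. The remaining rectangle therefore has parameter
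$$x'=x-S+O(e^{-(x-S)}).$$
The complementary event has probability $O(e^{-h'x})$, which also bounds $\lim\mathbb P(D=0)$. By the Markov property,
$$F(x)=\tau\,\mathbb E\big[F(x');\,S<x-C_0\big]+O(e^{-h'x}).$$

Since $F$ is monotone, $-dF$ is a positive measure of mass at most one. By the bound on $\varrho$, replacing $x'$ by $x-S$ costs at most
$$\int(-dF)(y)\ \mathbb P\big(|x-S-y|\le Ce^{-y}\big)\le C\int(-dF)(y)\,e^{-y}e^{-h'(x-y)}\le Ce^{-h'x}.$$
Hence $F=\psi+\tau\,\varrho*F$, with $\psi(x)=O(e^{-h'x})$. Its bounded solution is $F=\psi+\mathcal U*\psi$, where $\mathcal U=\sum_{j\ge1}\tau^j\varrho^{*j}$ has Laplace transform $\tau\Phi/(1-\tau\Phi)$.

Shifting the inversion contour past the simple pole at $h$ gives $\mathcal U(x)=\text{const}\cdot e^{-hx}+O(e^{-h'x})$. Since $h'<1/3$ is arbitrary, $F$ has an expansion of the same form. With (18), this gives (10), apart from the sign of $\mathcal A$.

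### A.4 Positivity of the amplitude

Use the actual rectangle, as the lower part of the half-strip $0<\operatorname{Re}z<1$, $\operatorname{Im}z>0$. The map $\sin^2(\pi z/2)$ sends the half-strip to the half-plane. By locality we may use the SLE of section A.2, stopped at height $\rho$ in the strip. At that time $\log\lambda=x+O(1)$.

Let $\Sigma_j$ be the sum of the first $j$ copies of $S$, and let $\nu$ be the first $j$ with $\Sigma_j>x+C$. For $C$ large enough, $D\le\nu$. Tilt the law of each step by $\tau e^{hS}$, which has mean one, and write $\widetilde{\mathbb E}$ for the tilted expectation. Then
$$F(x)\ge\mathbb E\,\tau^\nu=\widetilde{\mathbb E}\,e^{-h\Sigma_\nu}\ge e^{-h\,\widetilde{\mathbb E}\Sigma_\nu}\ge c\,e^{-hx}.$$
The last step holds because the tilted steps have a finite second moment, so their mean overshoot is bounded [20]. Thus $\mathcal A(\tau)>0$. ∎
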